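\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\demo}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\it #1:} #2\par\smallskip}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
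\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bf\Large SEMISYMMETRIC GRAPHS OF ORDER $2p^3$:\\[2mm] THE FAITHFUL CASE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A regular graph is {\em semisymmetric} if its automorphism group is transitive on edges but not on vertices. For a prime $p$, the semisymmetric graphs of order $2p^3$ fall into two subclasses: (I) the automorphism group is unfaithful on some bipart; (II) it is faithful on both. Subclass (I) was classified in [{\em J. Algebraic Combin.} {\bf 41} (2015), 275--302], and Subclass (II) has remained open. We classify Subclass (II) for every $p\ge5$. It consists of six explicit infinite families and four sporadic graphs, of orders $686$ and $2662$. Except for these four graphs, the automorphism group has a normal Sylow $p$-subgroup, which is of maximal class and has order $p^3$, $p^4$ or $p^{p+1}$. Since smaller orders are covered by earlier work, this completes the determination of the semisymmetric graphs of order $2p^3$.
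\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple and undirected. A graph $\G$ is {\em semisymmetric} if it is regular and edge-transitive but not vertex-transitive. Such a graph is bipartite, and $A=\Aut(\G)$ is transitive on each of its biparts $W$ and $U$, which have the same size. For any connected bipartite graph, $A^+$ denotes the subgroup of $A$ preserving the biparts, and an element of $A\setminus A^+$ is called a {\em swap}. Two distinct vertices with the same neighborhood are called {\em twins}.

The subject goes back to Folkman \cite{Fol}, who showed that a semisymmetric graph has at least $20$ vertices and never has order $2p$ or $2p^2$ for a prime $p$. Iofinova and Ivanov \cite{II} later classified the biprimitive cubic semisymmetric graphs, and Du and Xu \cite{DX} those of order $2pq$. For order $2p^3$, Malni\v c, Maru\v si\v c and Wang \cite{MMW} showed that the Gray graph is the only cubic example. Wang and Du \cite{WD} proposed to determine all semisymmetric graphs of this order and divided them as follows.

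\begin{enumerate}
\item[] Subclass (I): $A$ is unfaithful on at least one bipart (equivalently, $\G$ has twins);
\item[] Subclass (II): $A$ is faithful on both biparts.
\end{enumerate}

They described the automorphism groups in Subclass (I) in \cite{WD} and classified that subclass in \cite{DW}. Special cases of Subclass (II) have been treated by L.~Wang and coauthors, namely the case where $A$ is primitive on a bipart and (with S.-T.~Guo) the case of valency $p^2$; these results are not used below. Recently Chen \cite{Chen} proved that all connected semisymmetric graphs of order $2p^3$ are Hamiltonian, and recorded that the classification of Subclass (II) is still open. The purpose of this paper is to give that classification. There are no graphs for $p=2$, and $p=3$ is covered by Conder and Verret's enumeration \cite{CV} of the bipartite edge-transitive graphs of order at most $63$. So {\em $p\ge5$ is a prime throughout}.

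\medskip
We first define the graphs. Let $\F={\rm GF}(p)$ and $\V=\F^2$. Let $\mathcal P$ be the space of polynomials of degree at most $2$ in $\F[\zeta]$. Let $Q$ be the group $\V\times\F$ with product
$$(v,z)(v',z')=(v+v',\,z+z'+\det(v,v')).$$
It is nonabelian of order $p^3$ and exponent $p$, the inverse of $q$ is $-q$, and $\GL(2,p)$ acts on it by $(v,z)^g=(vg,z\det g)$.

\begin{exam}\label{graphs}\rm
Let $E$ be a subgroup of $\F^*\times\F^*$ with projections $E_1$ and $E_2$, let $K$ be a subgroup of $Z_{p^2}^*$ of order dividing $p-1$, and let $\eps\in\F^*$.
\begin{enumerate}
\item[(1)] $\G_1(E)$: here $W=\mathcal P$, $U=\F^3$, and
$$f\sim(s,a,b)\iff (f(s)-a,\ f'(s)-b)\in E.$$
\item[(2)] $\G_2(E,\eps)$, where $E_2\ne1$ and $\lambda\mu$ is a square for all $(\lambda,\mu)\in E$: here $W=\mathcal P$, $U=\F^3$, and
$$f\sim(s,a,b)\iff (f(s)-a,\ \eps f''-b)\in E.$$
\item[(3)] $\G_3(K,\eps)$, where $K\ne1$: here $W=Z_{p^2}\times\F$, $U=\F\times Z_{p^2}$, and
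$$(m,n)\sim(s,a)\iff m+p\,\eps(ns+ms^2/2)-a\in K.$$
\item[(4)] $\G_4(E)$, where $|E_1|\ge3$: here $U$ and $W$ are copies of $\F^3$, and
$$(s,a,b)\sim(t,c,d)\iff \bigl(t-s,\ a-c+(t-s)b+(t-s)^2d\bigr)\in E.$$
\item[(5)] $\G_5(K)$, where $|K|\ge3$: here $U$ and $W$ are copies of $Z_{p^2}\times\F$, and
$$(\sigma,b)\sim(\tau,d)\iff \tau-\sigma=\kp+p(\kp b+\kp^2d)\ \text{ for some }\kp\in K.$$
\item[(6)] $\G_6(H,v)$: let $H\le\GL(2,p)$, $v\in\V$ and $S=\{(vh,\det h)\mid h\in H\}\subset Q$. We require that
\begin{enumerate}
\item[(a)] $p\nmid|H|$ and $H\not\le\SL(2,p)$;
\item[(b)] $vH$ is not contained in an affine line of $\V$;
\item[(c)] $S^g\ne-S$ for all $g\in\GL(2,p)$.
\end{enumerate}
Here $U$ and $W$ are copies of $Q$, and $q\sim q'\iff q'q^{-1}\in S$.
\item[(7)] $\G_7(H)$, where $p\in\{7,11\}$ and $H=\SL(2,p)$ or $\F^*\SL(2,p)$: let $H$ act transitively on a set $\Omega$ of size $p$, and let $O$ be an orbit of $H$ on the triples $(i,j,v)\in\Omega\times\Omega\times\V$ with $i\ne j$ and $v\ne0$. Here $U$ and $W$ are copies of $\V\times\Omega$, and
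$$(v,i)\sim(v',j)\iff(i,j,v'-v)\in O.$$
\end{enumerate}
In (4)--(7) the vertex written first lies in $U$. The graphs in (1)--(5) have valency $p|E|$ or $p|K|$, and those in (6) have valency $|S|$. We shall see that the choices of $\Omega$ and $O$ in (7) are immaterial. So (7) gives four graphs, of valency $48$ and $144$ for $p=7$, and $120$ and $600$ for $p=11$.
\end{exam}

Our main results are the following two theorems.

\begin{theorem}\label{main1}
Let $p\ge5$, let $\G$ be a semisymmetric graph of order $2p^3$ in Subclass {\rm(II)}, and let $P$ be a Sylow $p$-subgroup of $A=\Aut(\G)$. Then $A$ is imprimitive on both biparts, and one of the following holds.
\begin{enumerate}
\item[{\rm(1)}] $A=P\rtimes H$, where $H\le Z_{p-1}^2$ and $P$ is of maximal class with an abelian maximal subgroup. Either $|P|=p^4$, or $|P|=p^{p+1}$ and $p\equiv1\pmod3$. The valency is divisible by $p$ but not by $p^2$.
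\item[{\rm(2)}] $A=P\rtimes H$, where $P\cong Q$ is regular on both biparts and $H$ is a $p'$-subgroup of $\GL(2,p)$.
\item[{\rm(3)}] $p\in\{7,11\}$ and $A=Z_p^2\rtimes H$, where $H=\SL(2,p)$ or $\F^*\SL(2,p)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $p\ge5$. A graph of order $2p^3$ is a semisymmetric graph in Subclass {\rm(II)} if and only if it is isomorphic to a graph in Example~\ref{graphs}.
\end{theorem}

\begin{rem}\rm
Different parameters in Example~\ref{graphs}(1)--(6) may give isomorphic graphs, and we do not list these coincidences. The proofs use no computer calculation. They depend on the classification of finite simple groups through Proposition~\ref{gur}.
\end{rem}

Section 2 collects preliminary results. Section 3 proves Theorem~\ref{main1} and at the same time identifies the graphs. Section 4 finishes the proof of Theorem~\ref{main2} by showing that every listed graph is semisymmetric, and Section 5 gives some examples.

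\section{Preliminaries}

Groups act on the right. We write $\G(v)$ for the neighborhood of $v$, $W/N$ for the set of $N$-orbits on $W$, and $\G_N$ for the quotient graph on the $N$-orbits. A {\em component} of a group is a subnormal quasisimple subgroup. We use freely the Schur--Zassenhaus theorem and Burnside's theorem that a transitive group of degree $p$ either lies in $\AGL(1,p)$ or has a nonabelian simple $2$-transitive socle; see \cite{Dix,Hup}.

\begin{prop}[\cite{Gur}]\label{gur}
Let $T$ be a nonabelian simple group with a proper subgroup of index $p^e$, where $p\ge5$. Then the action on its cosets is $2$-transitive and is one of the following: $A_{p^e}$ in its natural action; $\PSL(n,q)$ on points or hyperplanes; $\PSL(2,11)$ or $M_{11}$ of degree $11$; $M_{23}$ of degree $23$.
\end{prop}

In the linear case, with $q=\ell^f$ and $\ell$ prime, Zsigmondy's theorem shows that $p$ is a primitive prime divisor of $\ell^{nf}-1$. Hence $(n,q-1)=1$, $p\nmid f$, and a Singer cycle generates a Sylow $p$-subgroup. The list therefore has the following properties.
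\begin{itemize}
\item $T$ and $p$ determine $e$.
\item $T$ has a cyclic subgroup that is regular in every transitive action of degree $p^e$.
\item The Sylow $p$-subgroups of $T$ are cyclic unless $T=A_{p^e}$ with $e\ge2$.
\item $p$ divides neither $|\Out(T)|$ nor the order of the Schur multiplier of $T$.
\end{itemize}

\begin{prop}[{see \cite[II.8]{Hup}}]\label{gl2}
A subgroup of $\GL(2,p)$ has a normal Sylow $p$-subgroup or contains $\SL(2,p)$. For $p\ge5$, the group $\PSL(2,p)$ has a subgroup of index $p$ only if $p\in\{5,7,11\}$. For $p=5$ there is one class of such subgroups, and $\PGL(2,5)\cong S_5$. For $p=7,11$ there are two classes, interchanged by $\PGL(2,p)$, which has no subgroup of index $p$. In these two cases $\PSL(2,p)$ has two orbits on pairs of subgroups taken one from each class; the intersections are $D_8$ and $S_3$ for $p=7$, and $A_4$ and $D_{10}$ for $p=11$.
\end{prop}

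\begin{prop}[{P. Hall, see \cite[Theorem 5.4.9]{Gor}}]\label{hall}
For odd $p$, a $p$-group whose characteristic abelian subgroups all have order at most $p$ is extraspecial or has order at most $p$.
\end{prop}

The automorphisms of $Q$ are the linear maps $(v,z)\mapsto(vg,z\det g+\ell(v))$, where $g\in\GL(2,p)$ and $\ell$ is a linear form.

\begin{lem}\label{autQ}
Let $L\le\Aut(Q)$ with $O_p(L)=1$. Then $L$ preserves a complement to $Z(Q)$ in the vector space $\V\times\F$, and is conjugate to a subgroup of $\GL(2,p)$ that is a $p'$-group or contains $\SL(2,p)$.
\end{lem}
\demo The group $L$ is faithful on $Q/Z(Q)$, so Proposition~\ref{gl2} applies. If $L$ is a $p'$-group, use Maschke's theorem. Otherwise take the $(-1)$-eigenspace of the central involution of $L$ that induces $-1$ on $Q/Z(Q)$. Finally, $\Aut(Q)$ is transitive on complements, and the stabilizer of $\V\times0$ is $\GL(2,p)$. \qed

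\begin{defi}\rm
A pair $(\G,G)$ is {\em admissible} if $\G$ is a connected bipartite graph without twins, its biparts $W,U$ have size $p^3$, and $G\le\Aut(\G)^+$ is edge-transitive.
\end{defi}

For such a pair, $G$ is faithful on both biparts and its Sylow $p$-subgroups are transitive on both. Orbits of subnormal subgroups have $p$-power length, so nilpotent subnormal subgroups lie in $O_p(G)$. Note also that if the other conditions hold and the valency is prime to $p$, then there are automatically no twins, since the size of a twin class divides both $p^3$ and the valency.

Part (1) of the next lemma is essentially in \cite[Section 4]{Chen}; its abelian case is in \cite{DX}.

\begin{lem}\label{basic}
Let $(\G,G)$ be admissible.
\begin{enumerate}
\item[{\rm(1)}] If a $p$-subgroup $R\le G$ is transitive on both biparts and $|Z(R)|\ge p^2$, then $\G$ is vertex-transitive.
\item[{\rm(2)}] If the valency is prime to $p$, then every normal $p$-subgroup of $G$ is semiregular.
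\item[{\rm(3)}] If $\G$ is vertex-transitive, then each Sylow $p$-subgroup of $\Aut(\G)$ is normalized by a swap.
\end{enumerate}
\end{lem}
\demo (1) A central subgroup $Z$ of order $p^2$ is semiregular, so it has $p$ orbits on each bipart. As $R$ is not a union of two proper subgroups, some $g\in R$ moves the $Z$-orbits on both biparts. Then $Z\la g\ra$ is abelian and transitive, hence regular, on both biparts. Identifying both biparts with this group, inversion gives a swap.

(2) Let $N$ be such a subgroup. The orbits of $N_v$ on $\G(v)$ have equal $p$-power length, so they are trivial. By connectivity, $N_v=1$.

(3) This is the Frattini argument. \qed

Let $N$ be an abelian normal subgroup of $G$, with character group $N^*$. For a vertex $v$, let $X(v)\le N^*$ consist of the characters trivial on $N_v$. This group depends only on the orbit $v^N$ and has order $|v^N|$. By faithfulness, the groups $X(v)$ with $v$ in either one of the biparts generate $N^*$.

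\begin{lem}\label{dual}
Let $(\G,G)$ be admissible and let $N$ be as above.
\begin{enumerate}
\item[{\rm(1)}] $X(v)$ is generated by the subgroups $X(v)\cap X(v')$ with $v'\in\G(v)$.
\item[{\rm(2)}] If $X(u)=X(w)$ for some edge $\{u,w\}$, then $N$ is semiregular.
\item[{\rm(3)}] The kernel of $C_G(N)$ on $W/N$ is an abelian normal subgroup of $G$.
\end{enumerate}
\end{lem}
\demo (1) If $n\in N_vN_{v'}$ for all $v'\in\G(v)$, then $v^n$ is adjacent to all these $v'$. As there are no twins, $n\in N_v$. So $N_v=\bigcap_{v'}N_vN_{v'}$, which is the dual statement.

(2) By edge-transitivity and connectivity, all the stabilizers $N_v$ coincide.

(3) On each orbit this kernel centralizes the regular abelian group induced by $N$, so it induces that same group. It is also faithful on $W$. \qed

The graphs in the next lemma are variants of those of Praeger and Xu \cite{PX}.

\begin{lem}\label{cycle}
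Let $(\G,G)$ be admissible and $N\lhd G$, and suppose that $\G_N$ is a cycle $B_0,\dots,B_{2p-1}$. Suppose that each $B_j$ is a product $B_j^-\times B_j^+$ of two $p$-sets, and that adjacency between $B_j$ and $B_{j+1}$ is given by a bipartite graph $\Delta_j$ on $B_j^+\cup B_{j+1}^-$ admitting a cyclic group regular on both its parts. Then $\G$ is vertex-transitive and its valency is divisible by $p$.
\end{lem}
\demo The subgraph on $B_j\cup B_{j+1}$ arises from $\Delta_j$ by replacing every vertex by $p$ twins, so $p$ divides the valency. By edge-transitivity these subgraphs are isomorphic, and hence so are the bipartite graphs $\Delta_j$. Each $\Delta_j$ has an automorphism interchanging its parts, given by inversion. So there are isomorphisms $\Delta_j\to\Delta_{j+1}$ taking $B_j^+$ to $B_{j+1}^+$ and $B_{j+1}^-$ to $B_{j+2}^-$. Together they define an automorphism of $\G$ taking every $B_j$ to $B_{j+1}$. \qed

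\section{Proof of Theorem~\ref{main1}}

We first exclude components, and then distinguish three cases according to the abelian normal subgroups of $A$. In each case we also identify the graph, which proves the ``only if'' part of Theorem~\ref{main2}.

\subsection{Nonabelian minimal normal subgroups}

\begin{lem}\label{comp}
Let $(\G,G)$ be admissible.
\begin{enumerate}
\item[{\rm(1)}] If $G$ has a component, then it has a nonabelian minimal normal subgroup.
\item[{\rm(2)}] If $G$ has a nonabelian minimal normal subgroup $M\cong T^r$, then $\G$ is vertex-transitive. If moreover the valency is prime to $p$, then $G/MC_G(M)$ is a $p'$-group and the $M$-orbits have length $p^{er}$, where $T$ and $e$ are as in Proposition~\ref{gur}.
\end{enumerate}
\end{lem}
\demo (1) Let $L$ be a component and $v$ a vertex moved by $L$. As $L$ is perfect, $L_vZ(L)$ is a proper subgroup of $L$, and its index is a power of $p$. So $L/Z(L)$ is listed in Proposition~\ref{gur}. Since $Z(L)$ is a $p$-group, it is trivial. Now take the normal closure of $L$.

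(2) Write $M=T_1\times\cdots\times T_r$ and $C=C_G(M)$. Let $I(v)$ be the set of $i$ such that $T_i$ moves $v$. For $i\in I(v)$, the subgroup $(T_i)_v$ has index $p^e$ and is self-normalizing in $T_i$. Hence $M_v=\prod_i(T_i)_v$, and $v^M$ is a product of $|I(v)|$ sets of size $p^e$. As $M_v$ is self-normalizing in $M$, an element of $C$ that preserves an $M$-orbit fixes it pointwise. So $C$ is faithful on $W/M$ and on $U/M$.

\step{Case 1}{$r\le3$.}
A Sylow $p$-subgroup $P$ of $G$ normalizes each $T_i$, so $I(v)=\{1,\dots,r\}$ for all $v$. Also $G/MC\le\Out(T)\wr S_r$ is a $p'$-group. Hence $P\cap C$ is faithful and transitive on $W/M$ and on $U/M$, which have the same size, at most $p^2$. It has an abelian subgroup $R$ transitive on both sets. This is clear for sizes $1$ and $p$; for size $p^2$, argue as in Lemma~\ref{basic}(1) with a central subgroup of order $p$. The product of $R$ with regular cyclic subgroups of the $T_i$ is abelian and transitive on both biparts, so Lemma~\ref{basic}(1) applies.

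\step{Case 2}{$r\ge4$.}
If $M$ were transitive on a bipart, we would have $er=3$. So $|I(v)|\le2$ for all $v$. As there are no twins, $I(v)\subseteq\bigcup_{v'\in\G(v)}I(v')$. Thus $I(u)\cap I(w)\ne\emptyset$ for every edge, while $I(u)\ne I(w)$ by connectivity.

We may therefore assume that $|I(u)|=2$ for $u\in U$. Then $e=1$, and the $p$ orbits on $U$ give $p$ distinct pairs $I(u)$. So $r\in\{p,2p\}$, and $C$ fixes each of these orbits, whence $C=1$. The kernel of $G$ on $U/M$ permutes the $T_i$ as a $2$-group, so it is an extension of $M$ by a $p'$-group. Hence $p^2\nmid|G/M|$. This forces $|W/M|=p$ and $|I(w)|=2$ for $w\in W$.

If $r=2p$, each index belongs to just one orbit in each bipart, so $\G_M$ has valency $2$. If $r=p$, the pairs $I(u)$ form a $p$-cycle on the indices. Then $G$ acts on $\G_M$ through $D_{2p}$, and again $\G_M$ has valency $2$. In both cases the two neighbors of an orbit $v^M$ share different indices with $I(v)$, and adjacency depends only on the shared coordinate. So Lemma~\ref{cycle} applies. \qed

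For the rest of this section, $\G$, $A$ and $P$ are as in Theorem~\ref{main1}. By \cite{Fol}, $\G$ is connected, since otherwise its connected components would be vertex-transitive. So $(\G,A)$ is admissible. By Lemma~\ref{comp}, $A$ has no component, and therefore $C_A(O_p(A))\le O_p(A)$. By Lemma~\ref{basic}(1), $|Z(P)|=p$. Exactly one of the following holds.
\begin{enumerate}
\item[(A)] Some abelian normal subgroup of order at least $p^3$ is intransitive on both biparts.
\item[(B)] (A) fails, and some abelian normal subgroup is regular on a bipart.
\item[(C)] Every abelian normal subgroup has order at most $p^2$.
\end{enumerate}

\subsection{Case (A)}

\begin{lem}\label{caseA}
In Case {\rm(A)}, Theorem~\ref{main1}{\rm(1)} holds and $\G\cong\G_4(E)$ or $\G_5(K)$.
\end{lem}
\demo Let $N$ be as in (A). By Lemma~\ref{dual}(1) and (2), its orbits do not all have length $p$; say those on $W$ have length $p^2$. The groups $X(w)$ are not all equal, so the $p$ orbits on $W$ give $p$ distinct groups. Hence $C_A(N)$ fixes each of these orbits, and it is abelian by Lemma~\ref{dual}(3). It is intransitive on $U$, since the groups $X(u)$ are not all equal. Replacing $N$ by $C_A(N)$, we assume that $C_A(N)=N$. We divide the proof into five steps.

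\step{Step 1}{The orbits of $N$ on $U$ have length $p^2$.}
Suppose they have length $p$. Then $N$ is elementary abelian. In the projective space of $N^*$, the $X(u)$ are points and the $X(w)$ are $p$ lines, and $X(u)\le X(w)$ on edges.

The kernel $P_0$ of $P$ on $W/N$ is larger than $N$, because $p^2$ divides $|P:N|$. So $P_0$ acts nontrivially on some $X(w)$. This line contains at least two points $X(u)$, hence at least $p$ of them. By connectivity, every point $X(u)$ lies on at least two of the lines. So the number of these points is at most $\binom p2$; as it divides $p^2$, it is $p$. Thus one line contains all the $X(u)$, and $|N|=p^2$, a contradiction.

\medskip
By Lemma~\ref{dual}, $X(u)\cap X(w)$ now has order $p$ on every edge, and each $X(v)$ is generated by at least two such subgroups. So $N$ is elementary abelian, and we regard $N^*$ as its dual space, of dimension $n\ge3$.

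Call the $N$-orbits {\em blocks} and denote them by $U_s$ and $W_t$ $(s,t\in\F)$. Let $X_s$ and $Y_t$ be the corresponding $2$-subspaces of $N^*$. The $X_s$ are distinct, and so are the $Y_t$. For adjacent blocks put $L_{st}=X_s\cap Y_t$. Let $\Sigma=\G_N$ have valency $k$, let $A_0$ be the kernel of $A$ on $\Sigma$, and put $\bar A=A/A_0$.

Adjacency between $u\in U_s$ and $w\in W_t$ depends only on their orbits under $N_uN_w$, which has index $p$ in $N$. So Lemma~\ref{cycle} gives $k\ge3$. Since $A_0$ fixes all the $L_{st}$ and these span $N^*$, the group $A_0/N$ is an abelian $p'$-group acting diagonally on $N^*$.

\step{Step 2}{$|P:N|=p$, $\bar A$ is faithful on both sets of blocks, and $A_0$ acts on $N^*$ by scalars.}
Suppose $|P:N|=p^2$. Then $\Sigma=K_{p,p}$ and $P=N\la x,y\ra$, where $x$ fixes every $W_t$ and $y$ fixes every $U_s$. A vector spanning $L_{00}$ generates $N^*$ as a $P$-module, and it is annihilated by $\xi^2$ and $\eta^2$, where $\xi=x-1$ and $\eta=y-1$. So $N^*$ is $\F[\xi,\eta]/(\xi^2,\eta^2)$ or its quotient by $(\xi\eta)$. In both cases $xy-1=\xi+\eta+\xi\eta$ has corank $2$. Then $N\la xy\ra$ is transitive on both biparts and has center of order $p^2$, contrary to Lemma~\ref{basic}(1).

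Hence $P=N\la x\ra$ with $x^p\in N$. A nontrivial kernel of $\bar A$ on one set of blocks would be transitive on the other, giving $p^2\mid|\bar A|$; so there is no such kernel. Since $C_N(x)=Z(P)$ has order $p$, the element $x$ acts on $N$ and on $N^*$ as a single Jordan block. Thus $n\le p$ and $P$ has maximal class.

As $N^*$ is indecomposable under $x$, the weight spaces of $A_0$ are permuted transitively by $x$. If there is more than one, there are $p$ of them, each of dimension $1$. The $X_s$ are then the edges of a $p$-cycle on the weight spaces. This gives $pk\le|\bar A|\le2p$, a contradiction.

\step{Step 3}{Either $\bar A$ is solvable, or $\bar A=\PSL(3,2)$ and $\Sigma$ is the incidence graph of $\PG(2,2)$.}
Suppose $\bar A$ has a nonabelian socle $T$. By Proposition~\ref{gur}, $T$ has two orbits on the pairs $(U_s,W_t)$. One of them is the edge set of $\Sigma$, since $p^2\nmid|\bar A|$.

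Let $\mathcal L_s$ be the set of points $L_{st}$ of the projective line of $X_s$. Then $|\mathcal L_s|\ge2$ and $T_s$ is transitive on $\mathcal L_s$. A $p'$-subgroup of $\PGL(2,p)$ that fixes a point is cyclic of order dividing $p-1$. Hence
\begin{equation}\label{cyc}
T_{st}\text{ induces on }\mathcal L_s\text{ a cyclic group of order dividing }p-1.
\end{equation}

Assume first that we are not in the case where $T=\PSL(m,q)$, $m\ge3$, and the two actions of $T$ are equivalent. Then $T_s$ is primitive on the neighbors of $U_s$, so $t\mapsto L_{st}$ is injective. The point stabilizer of the induced primitive group is as follows.
\begin{center}
\begin{tabular}{l|l}
$T$ & point stabilizer\\ \hline
$A_p$ $(p\ge7)$, $M_{11}$, $M_{23}$ & $A_{p-2}$, $Z_3^2\rtimes Q_8$, $\PSL(3,4)$, respectively\\
$\PSL(2,11)$ & $S_3$, $A_4$ or $D_{10}$\\
$\PSL(2,p-1)$, including $A_5$ & $Z_{p-2}$\\
$\PSL(m,q)$, non-incidence & $\GL(m-1,q)$\\
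$\PSL(m,q)$, incidence & a hyperplane stabilizer in $\PGL(m-1,q)$
\end{tabular}
\end{center}
By \eqref{cyc}, only the last row with $(m,q)=(3,2)$ is possible.

In the remaining case, we may regard $s,t$ as points of $\PG(m-1,q)$, adjacent when distinct. As $T_{st}$ is not cyclic, $T_s$ is unfaithful on $\mathcal L_s$. So its unique minimal normal subgroup, the group of elations with center $s$, is trivial on $\mathcal L_s$. Thus for fixed $s$, the point $L_{st}$ depends only on the line $st$. Since $T_s$ induces the primitive group $\PGL(m-1,q)$ on the lines through $s$, distinct lines give distinct points, and \eqref{cyc} again forces $(m,q)=(3,2)$.

The same argument applies for fixed $t$, so $L_{st}$ depends only on the line $st$. The seven projective lines $X_s$ then meet pairwise and are not concurrent, so they are coplanar. With the points $L_{st}$ they form a Fano subplane of $\PG(2,7)$. This is impossible in odd characteristic.

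\step{Step 4}{Coordinates.}
Let $G=A$ if $\bar A$ is solvable, and otherwise let $G$ be the preimage of the Sylow normalizer $Z_7\rtimes Z_3$ containing $P$. Then $G$ is edge-transitive. By Step 2, $A_0/N$ is central in $G/N$, so $G=P\rtimes H$. The $p'$-group $H$ is faithful on $N$ and preserves a complete flag, so it is abelian of exponent dividing $p-1$. It fixes vertices $u\in U$ and $w\in W$.

Take a minimal $H$-invariant subgroup of $P$ not contained in $N$. Its Frattini quotient is a sum of $1$-dimensional $H$-modules, so by minimality the subgroup is cyclic. We may therefore choose $x$ so that $x^h=x^{\kp(h)}$ for $h\in H$, where $\kp$ maps $H$ onto a group $K$ of units modulo $|x|$. Reduction modulo $p$ is injective on $K$. Label the blocks by $U_s=u^{Nx^s}$ and $W_t=w^{Nx^t}$. After replacing $x$ by a suitable power, $U_s\sim W_t$ if and only if $t-s\in K$ modulo $p$. In particular $|K|=k$.

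On $N^*$ put $D=\sum_{r=1}^{p-1}(-1)^{r-1}(x-1)^r/r$. Then $x^s=e^{sD}$ (the truncated exponential) and $h^{-1}Dh=\kp(h)D$. Choose an $H$-eigenvector $\theta$ generating $N^*$, and use it to identify $N^*$ with $\F[D]/(D^n)$. Let $z\in Z(P)$ satisfy $\theta(z)=1$; if $x^p\ne1$, scale $\theta$ so that $z=x^p$. Write $z^h=z^{\chi(h)}$. Then $h$ acts on $N^*$ by
$$\psi(D)\mapsto\chi(h)^{-1}\psi(\kp(h)D).$$
So $(\kp,\chi)$ embeds $H$ in $Z_{p-1}^2$.

Let $\psi=\sum\psi_rD^r$ span $L_{01}$, and write $\psi=\phi e^D$ with $\phi=\sum\phi_rD^r\in Y_0$. For $\kp\in K$, the vector $\psi(\kp D)=\phi(\kp D)e^{\kp D}$ spans $L_{0\kp}$. By Lemma~\ref{dual}(1), the $\psi(\kp D)$ span $X_0$ and the $\phi(\kp D)$ span $Y_0$. As $X_0$ generates the module $N^*$, we may take $\psi_0=\phi_0=1$. As $\dim X_0=\dim Y_0=2$, the exponents occurring in $\psi$ lie in exactly two classes $0,i$ modulo $k$, and those in $\phi$ lie in exactly two classes $0,j$. Since $k\ge3$,
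$$\psi_1\psi_2=\phi_1\phi_2=0,\qquad \psi_1=\phi_1+1,\qquad \psi_2=\phi_2+\phi_1+\tfrac12 .$$
If $\psi_1\phi_1\ne0$, then $(i,j)=(1,1)$. If $\phi_1=0$, then $\psi_1=1$, $\psi_2=0$ and $\phi_2=-\frac12$, so $(i,j)=(1,2)$. If $\psi_1=0$, then similarly $(i,j)=(2,1)$. Interchanging $U$ with $W$ and $x$ with $x^{-1}$ if necessary, we assume that $i=1$ and $j\in\{1,2\}$.

Write $\psi=\psi^{(0)}+\psi^{(1)}$ and $\phi=\phi^{(0)}+\phi^{(j)}$ according to the classes of the exponents. For $m,m'\in N$, give $u^{mx^s}$ and $w^{m'x^t}$ the coordinates
$$(s,a,b)=(s,\psi^{(0)}(m),\psi^{(1)}(m)),\qquad (t,c,d)=(t,\phi^{(0)}(m'),-\phi^{(j)}(m')).$$
For $t-s=\kp\in K$, the $P$-orbit of this pair of vertices is determined by $\kp$ and
$$J=\psi(\kp D)(m)-\phi(\kp D)(m')=a-c+\kp b+\kp^jd.$$
An element $h\in H$ sends $(\kp,J)$ to $(\kp(h)\kp,\chi(h)J)$. So there is $\gamma\in\F$ such that the edges are exactly the pairs with
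$$(\kp,J)\in\{(\kp(h),\gamma\chi(h))\mid h\in H\}.$$

Suppose $x^p=1$. If $\gamma\ne0$, divide $a,b,c,d$ by $\gamma$; if $\gamma=0$, replace $a$ by $a+1$. The adjacency condition becomes
\begin{equation}\label{adj1}
(t-s,\ a-c+(t-s)b+(t-s)^jd)\in E
\end{equation}
for a subgroup $E\le\F^*\times\F^*$ with $E_1=K$.

Suppose $x^p=z$. Then $\chi\equiv\kp\pmod p$, and the term $\gamma\kp$ can be absorbed into $b$. Since $z$ adds $1$ to $a$ and $c$ and fixes $b$ and $d$, the elements $\sigma=s+pa$ and $\tau=t+pc$ of $Z_{p^2}$ depend only on the vertices. The adjacency condition becomes
\begin{equation}\label{adj2}
\tau-\sigma=\kp+p(\kp b+\kp^jd)\quad\text{for some }\kp\in K.
\end{equation}

\step{Step 5}{Conclusion.}
If $j=1$, there is a swap. In \eqref{adj1} it sends $(s,a,b)$ in either bipart to $(-s,-a,b)$ in the other, and in \eqref{adj2} it sends $(\sigma,b)$ to $(-\sigma,b)$. Hence $j=2$, and $\G$ is $\G_4(E)$ or $\G_5(K)$.

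Suppose $\bar A=\PSL(3,2)$. The stabilizer in $\bar A$ of the nonadjacent blocks $U_0,W_0$ is $S_3$. Since $A_0$ acts by scalars, $\det_{Y_0}/\det_{X_0}$ is a linear character of this $S_3$. Its value at $h\in H$ is $\kp(h)$, which has order $3$ for some $h$. This is impossible, so $G=A$.

If $k\ge4$ and $n\ge4$, then $\psi_3=\phi_3=0$. But $\psi_3=\phi_3+\phi_2+\frac12\phi_1+\frac16=\phi_3-\frac13$. So $k\ge4$ implies $|P|=p^4$.

Finally, consider the maps adding $(\alpha_s,\beta_s)$ to $(a,b)$ on $U_s$ and $(\gamma_t,\delta_t)$ to $(c,d)$ on $W_t$. In $\G_5(K)$ this means adding $p\alpha_s$ to $\sigma$ and $p\gamma_t$ to $\tau$. Such a map is an automorphism exactly when
\begin{equation}\label{code}
\alpha_s-\gamma_t+\kp\beta_s+\kp^2\delta_t=0\qquad\text{whenever }\kp=t-s\in K\pmod p.
\end{equation}
These automorphisms centralize $N$, so they lie in $N$. If $k=3$, then $p\equiv1\pmod 3$ and \eqref{code} consists of $3p$ equations in $4p$ unknowns. Hence $n=p$ and $|P|=p^{p+1}$. \qed

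\subsection{Case (B)}

\begin{lem}\label{caseB}
In Case {\rm(B)}, Theorem~\ref{main1}{\rm(1)} holds with $|P|=p^4$, and $\G\cong\G_1(E)$, $\G_2(E,\eps)$ or $\G_3(K,\eps)$.
\end{lem}
\demo Let the abelian normal subgroup $N$ be regular on $W$. Write it additively, identify $W$ with $N$, and let $w=0$. Then $A=N\rtimes A_w$ with $A_w\le\Aut(N)$. By Lemma~\ref{basic}(1), $N$ is intransitive on $U$.

\step{Step 1}{The orbits of $N$ on $U$ have length $p^2$.}
Suppose they have length $p$. Then $N\cong Z_p^3$, and $\G(u)$ is a union of cosets of the hyperplane $N_u$. An element of $P_w$ normalizing $N_u$ is trivial on $N/N_u$, so it preserves $\G(u)$ and fixes $u$. As $P_w$ is transitive on $U/N$, a linear form defining $N_u$ has at least $p^2$ images under the unitriangular group $P_w$. In suitable coordinates $(\xi,\eta,\omega)$ on $N$, these images are all the forms $\alpha\xi+\beta\eta+\omega$. So for some fixed $S\subset\F$, the vertices of $U$ can be labelled by triples so that
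$$(\alpha,\beta,\gamma)\sim(\xi,\eta,\omega)\iff\alpha\xi+\beta\eta+\omega+\gamma\in S.$$
This relation is symmetric in the two triples, so $\G$ has a swap, a contradiction.

\step{Step 2}{$P\lhd A$ and $|P|=p^4$.}
The $p$ orbits on $U$ give $p$ distinct subgroups $N_u$ of order $p$. Let $N_1$ be the subgroup they generate. Let $P_0$ be the kernel of $P$ on $U/N$; it centralizes $N_1$.

If $N_1=N$, then $P_0=N$. An element of $P_w\setminus N$ then acts on $N\cong Z_p^3$ as a single Jordan block, and the $N_u$ are $p$ points of a nondegenerate conic. As $p\ge5$, they determine the conic, its remaining point, and the tangent at that point. So $A_w$ preserves a complete flag, and $P\lhd A$.

If $|N_1|=p^2$, then $A_w$ preserves $N_1$ and the unique subgroup of order $p$ in $N_1$ that is not an $N_u$. So again $P\lhd A$. By Lemma~\ref{dual}(3), the kernel $N_1(P_0)_w$ of $P_0$ on $W/N_1$ is abelian. It is normal in $A$ and intransitive on both biparts. Since (A) fails, it equals $N_1$, and so $P_0=N$.

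\step{Step 3}{Identification of $\G$.}
We have $A_w=\la x\ra\rtimes H$, where $x$ has order $p$ and $|C_N(x)|=p$. So $P$ has maximal class and $(x-1)^3=0$ on $N$. As $N$ is not cyclic, $|pN|\le p$, and so $p(x-1)=0$.

Put $D=(x-1)-(x-1)^2/2$. Then $x^s=1+sD+s^2D^2/2$, and $h^{-1}Dh=\kp(h)D$ for a character $\kp$ of $H$. The $p'$-group $H$ preserves the composition series $N>ND>ND^2>0$. So it is abelian of exponent dividing $p-1$, and $N$ is a direct sum of eigenspaces, whose eigenvalues are $(p-1)$-th roots of unity in $Z_{p^2}$.

Let $u\in U$ be fixed by $H$. Then $N_u$ is $H$-invariant and differs from $ND^2$. Since $D$ maps eigenspaces to eigenspaces, there is an eigenvector $y\notin ND$ such that, with $y_1=yD$ and $y_2=yD^2$,
$$N_u=\la y\ra\quad\text{or}\quad N_u=\la y_1\ra.$$
Let $H$ act on $y,y_1,y_2$ by $\chi,\chi\kp,\chi\kp^2$. Then $(\kp,\chi)$ embeds $H$ in $Z_{p-1}^2$.

Since $A_u=N_uH$, we have $\G(u)=N_u+dH$ for some $d\in N$. The vertices of $U$ are the $u^{ax^{-s}}$ with $s\in\F$ and $a\in N/N_u$. Such a vertex is adjacent to $f\in N$ exactly when
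$$fx^s-a\in dH\pmod{N_u}.$$
When $N$ is elementary abelian, identify it with $\mathcal P$ by $y=\zeta^2/2$, $y_1=\zeta$, $y_2=1$. Then $fx^s=f''y+f'(s)y_1+f(s)y_2$.

(i) Suppose $N_u=\la y\ra$. Then $N$ is elementary abelian, and the condition is
$$(f(s)-a,\ f'(s)-b)\in\{(d_0\chi\kp^2,\,d_1\chi\kp)(h)\mid h\in H\}$$
for constants $d_0,d_1$. Rescaling $y$ and $D$ multiplies $y_1$ and $y_2$ by arbitrary nonzero scalars, so we may take $d_0,d_1\in\{0,1\}$. A coordinate that is constantly $0$ becomes constantly $1$ after shifting $a$ or $b$. Hence $\G\cong\G_1(E)$.

In the remaining cases $N_u=\la y_1\ra\le ND$. By connectivity, $\G(u)$ meets at least two cosets of $ND$. So $d\notin ND$ and $\chi\ne1$.

(ii) Suppose $N$ is elementary abelian. The condition is
$$(f(s)-a,\ f''-b)\in\{(d_0\chi\kp^2,\,d_2\chi)(h)\mid h\in H\},\qquad d_2\ne0.$$
If $d_0=0$, the substitution $f\mapsto f+f''$, $a\mapsto a+b$ gives the same form with $d_0=d_2$ and $\kp=1$. So we may assume $d_0\ne0$. Dividing $f$ and $a$ by $d_0$, and $b$ by $d_2$, we obtain $\G_2(E,\eps)$ with $\eps=d_0/d_2$.

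(iii) Suppose $N$ is not elementary abelian. Then $N=\la y\ra\oplus\la y_1\ra\cong Z_{p^2}\times Z_p$, and $y_2=\eps py$ for some $\eps\ne0$. Replacing $y$ by a multiple, we may take $d\equiv y$ modulo $N_u$. Since
$$(my+ny_1)x^s\equiv\bigl(m+p\,\eps(ns+ms^2/2)\bigr)y\pmod{N_u},$$
we obtain $\G_3(K,\eps)$ with $K=\chi(H)$. \qed

\subsection{Case (C)}

For a group $R$ and $S\subseteq R$, let ${\bf B}(R,S)$ be the bi-Cayley graph on two copies of $R$, with $q\sim q'$ if and only if $q'q^{-1}\in S$. The group $R$ acts on it by right multiplication. If $S^\alpha=S^{-1}$ for some $\alpha\in\Aut(R)$, then applying $\alpha$ and interchanging the two copies gives a swap normalizing $R$; compare \cite{ZF}. The exclusion of exponent $p^2$ in the next lemma is close to a result of Wang and Feng \cite{WF} for valency less than $p$.

\begin{lem}\label{regular}
Let $(\G,G)$ be admissible, and let $R=O_p(G)$ be nonabelian and regular on both biparts. Then $R\cong Q$, $G\cong Q\rtimes H$ with $H\le\GL(2,p)$, and $\G\cong{\bf B}(Q,S)$ for an $H$-orbit $S$. If $p$ divides $|H|$, then $R$ is normalized by a swap.
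\end{lem}
\demo Let $H=G_u$ with $u\in U$. Then $G=R\rtimes H$, $H\le\Aut(R)$ and $O_p(H)=1$. If $H$ fixes a vertex of $W$, then $\G\cong{\bf B}(R,S)$ for an $H$-orbit $S$. This is so whenever $H$ is a $p'$-group.

Suppose $R$ has exponent $p^2$. Then $\Aut(R)$ has a normal Sylow $p$-subgroup and centralizes $\Omega_1(R)/Z(R)$. So $H$ is a $p'$-group, and by Maschke's theorem it is trivial on $R/M$ for some invariant maximal subgroup $M$. Then $S$ lies in one coset of $M$, and $\G$ is disconnected, a contradiction.

So $R\cong Q$, and by Lemma~\ref{autQ} we may assume $H\le\GL(2,p)$. It remains to consider $H\ge\SL(2,p)$. The fixed points of $-1\in H$ on $W$ form one orbit of $C_Q(-1)=Z(Q)$, and $H$ acts on this orbit through $\AGL(1,p)$. The perfect group $\SL(2,p)$ acts trivially there, so $H$ induces a $p'$-group and fixes a vertex. By connectivity $S\not\subseteq Z(Q)$, so $S=(\V\setminus0)\times z\det H$ for some $z\in\F$. Then $S^g=-S$ for any $g$ of determinant $-1$. \qed

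\begin{lem}\label{caseC}
In Case {\rm(C)}, either Theorem~\ref{main1}{\rm(2)} holds and $\G\cong\G_6(H,v)$, or Theorem~\ref{main1}{\rm(3)} holds and $\G\cong\G_7(H)$.
\end{lem}
\demo Put $R=O_p(A)$.

\step{Step 1}{Either $R$ is nonabelian and regular on both biparts, or $|P|=p^3$ and $A=\V\rtimes H$ with $\SL(2,p)\le H\le\GL(2,p)$.}
Suppose first that $A$ has no abelian normal subgroup of order $p^2$. As $C_A(R)\le R$ and $p^3$ divides $|A|$, we have $|R|>p$. By Proposition~\ref{hall}, $R$ is extraspecial, of order $p^{1+2m}$ say. Let $Z=Z(R)$. For any vertex $v$ we have $R_v\cap Z=1$, so $R_vZ$ is abelian and $|R_v|\le p^m$. Hence $m\le2$.

If $m=2$, then $R$ is transitive on the bipart of $v$, and $R_vZ$ is an abelian normal subgroup of $A=RA_v$ of order $p^3$, which is excluded. If $m=1$ and $R_v\ne1$, then $R_vZ$ has $1$ or $p$ conjugates in $A$. One of the $p+1$ maximal subgroups of $R$ is then normal in $A$, which is also excluded. So $R$ is regular on both biparts.

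Now let $N$ be an abelian normal subgroup of order $p^2$. By Lemma~\ref{dual}(1) and (2), we may assume that $|W/N|=p$. By Lemma~\ref{dual}(3), $C_A(N)/N$ is faithful on $W/N$. If this group were nontrivial, it would be transitive, with a simple socle. The preimage of that socle would either be abelian of order $p^3$ or contain a component. Hence $C_A(N)=N$ and $A/N\le\Aut(N)$. So $|P|=p^3$, and $P$ is nonabelian and regular on both biparts.

If $P$ is not normal, then $N\cong\V$ and $A/N\ge\SL(2,p)$ by Proposition~\ref{gl2}. The centralizer of an involution inducing $-1$ on $N$ is then a complement $H$ to $N$.

\step{Step 2}{The case where $R$ is regular.}
By Lemma~\ref{regular}, $A=Q\rtimes H$ with $p\nmid|H|$, and $\G\cong{\bf B}(Q,S)$ with $S=(v,z)^H$. Connectivity gives condition (b) of Example~\ref{graphs}(6), and the absence of a swap gives (c). If $z=0$ or $H\le\SL(2,p)$, then multiplying $S$ by a central element puts it inside $\V\times0$. This does not change the graph, and $g=-1$ then gives a swap. So (a) holds and $z\ne0$. Applying an element of $\GL(2,p)$, we may take $z=1$.

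\step{Step 3}{The case $A=\V\rtimes H$.}
Vertex stabilizers are $p'$-groups, conjugate to subgroups of index $p$ in $H$. So $U=\V\times\Omega$ and $W=\V\times\Omega'$, where $\Omega$ and $\Omega'$ are conjugacy classes of self-normalizing subgroups of index $p$ in $H$. These subgroups contain the scalars of $H$. By Proposition~\ref{gl2}, $p\in\{5,7,11\}$, and $H\le\F^*\SL(2,p)$ if $p\ne5$.

Adjacency is given by an $H$-orbit on triples $(i,j,v)\in\Omega\times\Omega'\times\V$. For a triple in this orbit, let $J=H_i\cap H_j$ and $S=vJ$, and note that $S=-S$. Connectivity gives $v\ne0$ and $H_i\ne H_j$. Let $\bar J$ be the image of $J$ in $\PGL(2,p)$.

Suppose some $g\in\GL(2,p)$ interchanges $H_i$ and $H_j$ by conjugation and preserves the $\bar J$-orbit of the projective point $\la v\ra$. After multiplying $g$ by a scalar, $Sg=S$. Then letting $g$ act on vectors and on subgroups, while interchanging the biparts, gives a swap. So no such $g$ exists.

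If $p=5$, then $\bar J$ contains an element of order $3$ and has at most two orbits on the projective line. Some involution of $\PSL(2,5)\cong A_5$ interchanges $i$ and $j$. It fixes a projective point, so it preserves each $\bar J$-orbit, a contradiction.

If $p\in\{7,11\}$ and $\Omega\ne\Omega'$, then by Proposition~\ref{gl2} some $g$ interchanges $H_i$ and $H_j$. The orbit lengths of $\bar J=D_8,S_3,A_4,D_{10}$ on the projective line are, respectively, $8$; $2$ and $6$; $12$; $2$ and $10$. So $g$ preserves each orbit, again a contradiction.

Hence $p\in\{7,11\}$ and $\Omega=\Omega'$. Since $(p-1)/2$ is prime, $H=\SL(2,p)$ or $\F^*\SL(2,p)$. Thus $\G\cong\G_7(H)$. \qed

\noindent{\bf Proof of Theorem~\ref{main1}:} Combine Lemmas~\ref{caseA}, \ref{caseB} and \ref{caseC}. In every case $A$ has a normal subgroup of order $p$ or $p^2$, so it is imprimitive on both biparts. \qed

\section{Proof of Theorem~\ref{main2}}

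By Section 3, it remains to show that every graph in Example~\ref{graphs} is semisymmetric and has no twins. Throughout, $A$ is the full automorphism group of the graph under discussion. We use two standard facts. A $p$-subgroup $P$ is a Sylow subgroup if no larger $p$-subgroup normalizes it. A $p$-group with center of order $p$ and order at least $p^4$ has at most one abelian maximal subgroup.

\begin{lem}\label{conv123}
The graphs $\G_1(E)$, $\G_2(E,\eps)$ and $\G_3(K,\eps)$ are semisymmetric and have no twins.
\end{lem}
\demo Let $N$ be the additive group $W$. Define $x\in\Aut(N)$ of order $p$ by $f(\zeta)\mapsto f(\zeta+1)$ in the first two cases, and by $(m,n)\mapsto(m+p\eps(n+m/2),\,n+m)$ in the third. Let $\pi$ send an element of $N$ to $(f(0),f'(0))$, $(f(0),\eps f'')$ or $m$, respectively, and let $S$ be $E$, $E$ or $K$. The vertices of $U$ are the pairs $(s,a)$ with $s\in\F$ and $a\in\pi(N)$, and the neighborhood of $(s,a)$ is $\pi^{-1}(a+S)x^{-s}$.

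Since $p\nmid|S|$, the translations preserving this set form the subgroup $N_s=(\ker\pi)x^{-s}$. These $p$ subgroups of order $p$ are distinct, and it follows that there are no twins in either bipart.

Let $H$ consist of the maps $f(\zeta)\mapsto\lambda f(\zeta/\kp)$ with $(\lambda,\lambda\kp^{-1})\in E$ in the first case and $(\lambda,\lambda\kp^{-2})\in E$ in the second. In the third case let $H$ consist of the multiplications by elements of $K$. Then $G=N\la x\ra H$ permutes the neighborhoods transitively, and $N_0H$ is transitive on $\pi^{-1}(S)$. So $G$ is edge-transitive.

Let $M=\la N_s\mid s\in\F\ra$. For $\G_1$ we have $M=N$. Otherwise $M=N(x-1)$ has index $p$, and $\pi^{-1}(S)$ meets at least two cosets of $M$. The stabilizer of a connected component contains $N_0$ and an $N$-conjugate of $x$, hence contains $M$. So a component has more than $p^2$ vertices in $W$, and the graph is connected.

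The group $P=N\la x\ra$ has order $p^4$ and center of order $p$, so $N$ is characteristic in it. We claim that $P$ is a Sylow subgroup of $A$. Let $g$ lie in a $p$-subgroup containing and normalizing $P$. Multiplying $g$ by an element of $P$, we may assume that $g$ fixes $w=0$ and every $N$-orbit on $U$. Then $g$ centralizes every $N_s$, and so centralizes $M$. If $M=N$, then $g=1$.

Otherwise, let $B$ be an $N$-orbit on $U$. The set $\G(w)\cap B$ has $|S|$ elements, so $g$ fixes one of them. Taking it as the origin, $g$ acts on $B\cong N/N_s$ as a group automorphism. It is trivial on $N/M$, so it preserves each $M$-orbit in $B$, and it is trivial or transitive on each. Now $\G(w)$ meets at least two of these orbits and contains none of them. So $g$ fixes at least $2p$ points of $B$, and hence all of $B$. Thus $g=1$, proving the claim.

If the graph were vertex-transitive, then by Lemma~\ref{basic}(3) a swap would normalize $N$. But $N$ is transitive on $W$ and not on $U$. \qed

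\begin{lem}\label{conv45}
The graphs $\G_4(E)$ and $\G_5(K)$ are semisymmetric and have no twins.
\end{lem}
\demo For $\G_4(E)$ put $K=E_1$. Let $U_s$ and $W_t$ be the blocks given by the first coordinate modulo $p$. As $|K|\ge3$, both $\kp$ and $\kp^2$ take at least two values on $K$.

A nonempty proper subset of $\F$ is not invariant under a nonzero translation. So the neighborhood of a vertex of $U$ determines $s$ and all the values $a+\kp b$ (respectively $\sigma+p\kp b$), and hence determines the vertex. The same argument with $\kp^2$ applies in $W$. So there are no twins.

Let $N$ be the group of automorphisms given by the solutions of \eqref{code}. By Taylor's formula, each $f\in\mathcal P$ gives the solution
$$(\alpha_s,\beta_s,\gamma_t,\delta_t)=(f(s),f'(s),f(t),f''/2),$$
so we regard $\mathcal P$ as a subgroup of $N$. It is transitive on every block. Let $x$ add $1$ to the first coordinate of every vertex, and put $P=N\la x\ra$. Let $H$ consist of the automorphisms
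$$(s,a,b)\mapsto(\lambda s,\mu a,\mu\lambda^{-1}b),\quad(t,c,d)\mapsto(\lambda t,\mu c,\mu\lambda^{-2}d),\qquad(\lambda,\mu)\in E,$$
for $\G_4(E)$, and of the automorphisms $(\sigma,b)\mapsto(\lambda\sigma,b)$, $(\tau,d)\mapsto(\lambda\tau,\lambda^{-1}d)$ with $\lambda\in K$ for $\G_5(K)$.

The polynomial $(\zeta-s)^2$ fixes $U_s$ pointwise and changes the coordinate $d$. It follows that $PH$ is edge-transitive. The quotient $\G_N$ is connected, so the stabilizer in $PH$ of a connected component contains an element of $Nx$. It also contains some $(\zeta-s)^2$, and hence all of $\mathcal P$. So the graph is connected.

A solution of \eqref{code} fixed by $x$ is constant, so it has $\alpha=\gamma$ and $\beta=\delta=0$. Thus $|Z(P)|=p$, $N$ is characteristic in $P$, and $x$ acts on $N$ as a single Jordan block. The subgroup $N_2=\{m\in N\mid[m,P,P]=1\}$ is therefore characteristic in $P$ and consists of the polynomials of degree at most $1$. Its orbits have length $p^2$ on $U$ and length $p$ on $W$. So no swap normalizes $P$.

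It remains to show that $P$ is a Sylow subgroup of $A$. Let $g$ lie in a $p$-subgroup containing and normalizing $P$. This subgroup acts on $\G_N$, which is not complete bipartite, so it induces a group of order $p$. We may thus assume that $g$ fixes every block. In the notation of Lemma~\ref{caseA}, $g$ then fixes each $X_s\cap Y_t$. For adjacent blocks this is the $1$-space spanned by the form $\alpha_s+\kp\beta_s=\gamma_t-\kp^2\delta_t$, and these forms span $N^*$. So the $p$-element $g$ centralizes $N$. Hence it acts on every block as a translation, and $g\in N$. Now Lemma~\ref{basic}(3) finishes the proof. \qed

\begin{lem}\label{conv6}
The graphs $\G_6(H,v)$ are semisymmetric and have no twins.
\end{lem}
\demo The group $Q\rtimes H$ is edge-transitive. By (b), $SS^{-1}$ generates $Q$, so the graph is connected. The valency is prime to $p$, so there are no twins. Also $H$ fixes no nonzero vector of $\V$: otherwise it would be trivial on a $1$-dimensional quotient by Maschke's theorem, contrary to (b).

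Suppose the graph is vertex-transitive, and let $G=N_{A^+}(Q)$. By Lemma~\ref{basic}(2), $O_p(G)=Q$. If $p\nmid|G:Q|$, then $Q$ is a Sylow subgroup of $A$ and Lemma~\ref{basic}(3) applies. Otherwise Lemma~\ref{regular} applies. In both cases some swap normalizes $Q$, and we may assume that it sends $1\in U$ to $1\in W$. It then has the form $q\mapsto q^\alpha$ on $U$ and $q\mapsto q_0q^\alpha$ on $W$, for some $\alpha\in\Aut(Q)$ and $q_0\in Q$. Hence $q_0S^\alpha=S^{-1}=-S$.

The map $q\mapsto q_0q^\alpha$ is affine on $\V\times\F$, so it sends the centroid of $S$ to that of $-S$. These centroids are fixed by $H$, so they are $0$ by (a) and the first paragraph. Thus $q_0$ is the identity and $S^\alpha=-S$.

Let $L=\{\beta\in\Aut(Q)\mid S^\beta=\pm S\}$, which contains $H$ and $\alpha$. The orbits of $O_p(L)$ on $S$ have equal length, since $H$ is transitive on $S$. So they are trivial, and $O_p(L)=1$. By Lemma~\ref{autQ}, $L$ preserves a complement $\{(v',\ell(v'))\mid v'\in\V\}$, where $\ell$ is a linear form. Then $\ell(v'h)=\ell(v')\det h$ for $h\in H$. If $\ell\ne0$, then $H$ is trivial on $\ker\ell$, which is impossible. So $\ell=0$ and $\alpha\in\GL(2,p)$, contrary to (c). \qed

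\begin{lem}\label{conv7}
Up to isomorphism, $\G_7(H)$ depends only on $H$. It has valency $|H|/p$, is semisymmetric, and has no twins.
\end{lem}
\demo For $i\ne j$ put $S_{ij}=\{v\mid(i,j,v)\in O\}$. This is an orbit of $J=H_i\cap H_j$, and $S_{ij}=-S_{ij}$.

The stabilizer of $\{i,j\}$ in $\PSL(2,p)$ has order $p+1$, which is prime to the order $p(p-1)/2$ of the stabilizer of a projective point. So it is regular on the projective line. Hence its subgroup $\bar J$ of index $2$ has two regular orbits, and
\begin{equation}\label{chiral}
\text{every element of $\PSL(2,p)$ interchanging $i$ and $j$ interchanges the two $\bar J$-orbits.}
\end{equation}
In particular $S_{ij}\ne S_{ji}$, and the valency is $(p-1)|J|=|H|/p$. Scalars permute transitively the $J$-orbits lying over one $\bar J$-orbit. Interchanging $U$ and $W$ replaces $S_{ij}$ by $S_{ji}$, and $\GL(2,p)$ interchanges the two choices of $\Omega$. This proves uniqueness.

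The group $G=\V\rtimes H$ is edge-transitive. The stabilizers of two adjacent vertices generate a subgroup that maps onto $H$. It contains a nonzero translation, namely the product of their central involutions, so it is $G$. Hence the graph is connected. Its valency is prime to $p$, so it has no twins.

\step{Step 1}{$C_{A^+}(\V)=\V$.}
An element of this centralizer preserves the quotient graph $K_{p,p}-pK_2$. So it has the form $(v,i)\mapsto(v+a_i,i^\rho)$ on $U$ and $(v,j)\mapsto(v+b_j,j^\rho)$ on $W$, with $S_{i^\rho j^\rho}=S_{ij}+b_j-a_i$. All the sets $S_{ij}$ have centroid $0$. So $a_i=b_j$ whenever $i\ne j$, all the $a_i$ and $b_j$ are equal, and $S_{i^\rho j^\rho}=S_{ij}$.

The permutations $\rho$ that arise form a group $\Pi$ normalized by $\PSL(2,p)$. If $\Pi\ne1$, it contains the socle of the nonsolvable group $\Pi\PSL(2,p)$ of degree $p$, so it is $2$-transitive. This contradicts $S_{ij}\ne S_{ji}$.

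\step{Step 2}{$\V\lhd A$.}
Let $M$ be a minimal normal subgroup of $A^+$. Its order is divisible by $p$, and $\V$ normalizes one of its Sylow $p$-subgroups. So $C_M(\V)\ne1$. By Step 1 and the irreducibility of $H$, we get $\V\le M$.

Suppose $M\cong T^r$ is nonabelian. Then $C_{A^+}(M)\le\V\le M$, so $C_{A^+}(M)=1$. By Lemma~\ref{comp}(2), $M$ contains a Sylow $p$-subgroup of $A^+$. This subgroup is transitive on each bipart, and it is nonabelian because the Sylow $p$-subgroups of $G$ are. Hence $er=3$ and $T=A_{p^e}$ with $e\ge2$, that is, $M=A_{p^3}$. The valency would then be $1$, $p^3-1$ or $p^3$, which it is not. So $M$ is abelian, and $M=\V$ by Step 1. Thus $\V$ is the unique minimal normal subgroup of $A^+$, and it is normal in $A$.

\step{Step 3}{There is no swap.}
Suppose there is one. Multiplying it by an element of $G$, we may assume that it interchanges the adjacent $\V$-orbits $\V\times\{i\}\subset U$ and $\V\times\{j\}\subset W$. Let it induce $g\in\GL(2,p)$ on $\V$. It is affine on both orbits with linear part $g$, so $-S_{ij}g$ is a translate of $S_{ij}$. Comparing centroids gives $S_{ij}g=S_{ij}$.

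By Step 1, $\V\rtimes\SL(2,p)$ consists of all elements of $A^+$ with determinant $1$ on $\V$, so it is normal in $A$. Hence $g$ interchanges the stabilizers of $i$ and $j$ in $\SL(2,p)$. In particular $g$ preserves their conjugacy class, so its image lies in $\PSL(2,p)$ and interchanges $i$ and $j$. This contradicts \eqref{chiral}. \qed

\noindent{\bf Proof of Theorem~\ref{main2}:} Necessity follows from Lemmas~\ref{caseA}, \ref{caseB} and \ref{caseC}, and sufficiency from Lemmas~\ref{conv123}--\ref{conv7}. \qed

\section{Examples of graphs}

Families (1)--(5) of Example~\ref{graphs} are clearly nonempty for every $p\ge5$. We close with three examples, the last of which shows that the same is true of family (6).

\medskip
\noindent{\it The graph $\G_1(1)$.} This is the incidence graph of the points of ${\rm AG}(3,p)$ and the lines whose directions are $p$ points of a conic. It is the Wenger graph of order $2p^3$, whose semisymmetry is known \cite{LV}. By Theorem~\ref{main2}, it is the only graph of valency $p$ in Subclass (II).

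\medskip
\noindent{\it The graphs $\G_4(E)$ with $|E_1|=3$.} These exist for every $p\equiv1\pmod3$, and $E=E_1\times1$ gives valency $3p$. Here \eqref{code} has at least $p^p$ solutions. So by Theorem~\ref{main1} the Sylow $p$-subgroup of the automorphism group has order $p^{p+1}$, although there are no twins.

\medskip
\noindent{\it A graph $\G_6(H,v)$ of valency $p-1$.} Let $H=\{\diag(\lambda,\lambda^2)\mid\lambda\in\F^*\}$ and $v=(1,1)$. Then $S=\{(\lambda,\lambda^2,\lambda^3)\mid\lambda\in\F^*\}$, and conditions (a) and (b) hold. Suppose $S^g=-S$. Then $g$ maps the $p$ points of the parabola $\eta=\xi^2$ onto those of $\eta=-\xi^2$. So it preserves their common point at infinity and their common tangent at the origin, whence $g=\diag(\mu,-\mu^2)$ for some $\mu\ne0$. But then $(1,1,1)^g=(\mu,-\mu^2,-\mu^3)$, whereas the only element of $-S$ with first coordinate $\mu$ is $(\mu,-\mu^2,\mu^3)$. So (c) holds as well.

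\begin{thebibliography}{99}\small

\bibitem{Chen} H. Chen, Hamilton cycles of semisymmetric graphs of order $2p^3$, arXiv:2608.04376 (2026).

\bibitem{CV} M. Conder and G. Verret, Edge-transitive graphs of small order and the answer to a 1967 question by Folkman, {\em Algebr. Comb.} {\bf 2} (2019), 1275--1284.

\bibitem{Dix} J. D. Dixon and B. Mortimer, {\em Permutation Groups}, Springer, New York, 1996.

\bibitem{DW} S. F. Du and L. Wang, A classification of semisymmetric graphs of order $2p^3$: unfaithful case, {\em J. Algebraic Combin.} {\bf 41} (2015), 275--302.

\bibitem{DX} S. F. Du and M. Y. Xu, A classification of semisymmetric graphs of order $2pq$, {\em Comm. Algebra} {\bf 28} (2000), 2685--2715.

\bibitem{Fol} J. Folkman, Regular line-symmetric graphs, {\em J. Combin. Theory} {\bf 3} (1967), 215--232.

\bibitem{Gor} D. Gorenstein, {\em Finite Groups}, Harper and Row, New York, 1968.

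\bibitem{Gur} R. M. Guralnick, Subgroups of prime power index in a simple group, {\em J. Algebra} {\bf 81} (1983), 304--311.

\bibitem{Hup} B. Huppert, {\em Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{II} M. E. Iofinova and A. A. Ivanov, Biprimitive cubic graphs (in Russian), in {\em Investigations in Algebraic Theory of Combinatorial Objects}, Moscow, 1985.

\bibitem{LV} F. Lazebnik and R. Viglione, An infinite series of regular edge- but not vertex-transitive graphs, {\em J. Graph Theory} {\bf 41} (2002), 249--258.

\bibitem{MMW} A. Malni\v c, D. Maru\v si\v c and C. Q. Wang, Cubic edge-transitive graphs of order $2p^3$, {\em Discrete Math.} {\bf 274} (2004), 187--198.

\bibitem{PX} C. E. Praeger and M. Y. Xu, A characterization of a class of symmetric graphs of twice prime valency, {\em European J. Combin.} {\bf 10} (1989), 91--102.

\bibitem{WD} L. Wang and S. F. Du, Semisymmetric graphs of order $2p^3$, arXiv:1206.2033 (2012).

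\bibitem{WF} Y. Wang and Y.-Q. Feng, Bipartite bi-Cayley graphs over metacyclic groups of odd prime-power order, arXiv:1707.02790 (2017).

\bibitem{ZF} J.-X. Zhou and Y.-Q. Feng, The automorphisms of bi-Cayley graphs, {\em J. Combin. Theory Ser. B} {\bf 116} (2016), 504--532.

\end{thebibliography}

\end{document}
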